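\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ba}{\backslash}
\newcommand{\mj}{\mathtt{j}}
\newcommand{\norma}[1]{\|{#1}\|}

\title[Spectra of orbifolds from monomials]{Spectra of orbifolds with cyclic fundamental groups from a monomial basis}
\author{Claude}
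\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauret's description of the twisted Laplace spectra of orbifolds with cyclic fundamental group covered by a sphere, a complex projective space or the quaternion projective line, and of the resulting isospectrality criterion.
We exhibit a basis of monomials on the sphere in which the maximal torus is diagonal and the Laplacian is triangular.
All four cases of the theorem come from listing this basis.
The proof uses neither representation theory nor Molien's formula, and it does not assume the theory of spherical harmonics.
\end{abstract}

\maketitle

\section{Introduction}
Let $M=G/K$ be a sphere, a complex projective space or the quaternion projective line.
Let $\Gamma$ be a finite subgroup of a maximal torus $T$ of $G$; up to conjugation, this includes every finite cyclic subgroup of $G$.
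Lauret~\cite{La16} proved that knowing the spectrum of $\Gamma\ba M$ is the same as knowing how many points of each norm lie in a lattice attached to $\Gamma$, and that this remains true after twisting by a character of $\Gamma$.
This note is about the following question:
\begin{quote}
\emph{Can the lattice and its norm be read directly from the Laplace operator?}
\end{quote}
They can, and doing so gives one elementary proof for all the spaces and all the twists.

\subsection{Method}
Consider the unit sphere in $\C^n$ and the monomials in $w_1,\bar w_1,\dots,w_n,\bar w_n$ that are not divisible by $w_n\bar w_n$.
They form a basis of the polynomial functions on the sphere, and the torus acts on each of them by a character $\mu\in\Z^n$.
The Laplacian of such a monomial is a multiple of itself, determined by its degree, plus a combination of its proper divisors.
Since the divisors belong to the basis, the Laplacian is triangular, and each monomial contributes exactly one eigenvalue.

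The monomials with character $\mu$ are the products of a smallest one, whose degree is the one-norm of $\mu$, with powers of $|w_1|^2,\dots,|w_{n-1}|^2$.
This already is the theorem for $S^{2n-1}$.
For $S^{2n}$ there is one more real variable, and the Hopf maps carry the count to the projective spaces.

\subsection{Results}
Let $F_{\Gamma,\chi}(z)$ be the generating function of the eigenvalue multiplicities of $\Gamma\ba M$ twisted by $\chi$.
Let $\mathcal L_{\Gamma,\chi}$ be the affine congruence lattice of $(\Gamma,\chi)$, and let $\vartheta$ denote the series counting points by norm (see \S\ref{subsec:twisted}).
In Theorem~\ref{thm:main} we prove the main result of \cite{La16} (Theorem~3.6 there), namely
\begin{equation}\label{eq:main}
F_{\Gamma,\chi}(z)=
\begin{cases}
\dfrac{1}{(1-z)^{n}}\;\vartheta_{\mathcal L_{\Gamma,\chi}}(z)
  &\quad\text{if $M=P^n(\C)$,}\\[4mm]
\dfrac{1+z}{(1-z^2)^{n}}\;\vartheta_{\mathcal L_{\Gamma,\chi}}(z)
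  &\quad\text{if $M=S^{2n}$,}\\[4mm]
\dfrac{1+z}{(1-z^2)^{2}}\;\vartheta_{D_2\cap\mathcal L_{\Gamma,\chi}}(z)
  &\quad\text{if $M=P^1(\Ha)$,}\\[4mm]
\dfrac{1}{(1-z^2)^{n-1}}\;\vartheta_{\mathcal L_{\Gamma,\chi}}(z)
  &\quad\text{if $M=S^{2n-1}$,}
\end{cases}
\end{equation}
where $D_2=\{(a_1,a_2)\in\Z^2: a_1+a_2\text{ is even}\}$.
The isospectral characterization \cite[Thm.~4.2]{La16} follows at once (Theorem~\ref{thm:characterization}).
We take for granted only the Stone--Weierstrass theorem, the Laplacian in polar coordinates, and the two Hopf maps recalled in \S\ref{subsec:classical}.

\subsection{An example}
On $S^3$, fix $\mu=(a_1,a_2)$ with $a_1,a_2\geq0$.
The basis elements with character $\mu$ are $p_c=w_1^{a_1}w_2^{a_2}|w_1|^{2c}$ for $c\geq0$, and
$$
\Delta p_c=k(k+2)\,p_c-4c(c+a_1)\,p_{c-1},\qquad k=a_1+a_2+2c.
$$
The matrix of $\Delta$ is bidiagonal, and its diagonal depends on $\mu$ only through $a_1+a_2$.

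\subsection{Previous results}
Spectral generating functions of lens spaces were introduced by Ikeda and Yamamoto~\cite{IY79}, and Ikeda~\cite{Ik80} used them to find isospectral pairs.
The one-norm description for lens spaces is due to Lauret, Miatello and Rossetti~\cite{LMR16}.
They decompose homogeneous polynomials into harmonic ones, count the monomials of a given weight in degrees $k$ and $k-2$, and subtract.
Another proof was given by Mohades and Honari~\cite{MH17}.
The simplest proof we know in the literature is the one in \cite[\S\S2--3]{LMR21}, which treats odd-dimensional spheres and the trivial character.
It combines the harmonic decomposition with Molien's formula, expands each factor in a Fourier series, and sums over roots of unity.

The full theorem is proved in \cite{La16} from the Peter--Weyl theorem, the list of spherical representations, and four weight multiplicity formulas.
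The formula for $P^n(\C)$ rests on a count of Young tableaux, and the one for $P^1(\Ha)$ on a theorem of Cagliero and Tirao~\cite{CT04}.
Here these formulas are not needed; they come out as consequences (Remark~\ref{rem:weights}).

Our ingredients have precedents.
The way the one-norm arises from a monomial is taken from \cite[Lem.~3.2]{LMR16}.
Diagonalizing an operator that preserves the degree filtration is standard for orthogonal polynomials (see \cite{BOZ}).
Bases of spherical harmonics indexed by the real monomials not divisible by the square of one coordinate are also known (see \cite{AR95} and \cite[Thm.~1.9]{DX13}).
What we add is the use of the torus-invariant monomial $w_n\bar w_n$ in place of that square.
With this choice the basis itself is enumerated by the right-hand side of \eqref{eq:main}, so there is nothing to subtract and no average over $\Gamma$ to take.

\section{Preliminaries}
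This section fixes the notation of the theorem and states the classical facts that we use.

\subsection{Spectra of twisted Laplace operators}\label{subsec:twisted}
Let $\T$ be the group of unit complex numbers.
For $t\in\T^n$ and $\mu=(a_1,\dots,a_n)\in\Z^n$, put
$$
t^\mu=t_1^{a_1}\cdots t_n^{a_n},\qquad
\norma{\mu}_1=\sum_j|a_j|,\qquad
\norma{\mu}_\infty=\max_j|a_j|.
$$
Let $A_n$ be the set of vectors in $\Z^{n+1}$ with coordinate sum zero; their one-norms are even.
For $n\geq1$ we consider the following spaces, each with a torus $T$, a lattice $P$ and a norm on $P$:
$$
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
M&G&T&P&\norma{\mu}\\ \hline
\rule{0pt}{14pt}
P^n(\C)&\SU(n+1)&\T^{n+1}\cap G&A_n&\tfrac12\norma{\mu}_1\\[1mm]
S^{2n}&\SO(2n+1)&\T^n&\Z^n&\norma{\mu}_1\\[1mm]
P^1(\Ha)&\Sp(2)&\T^2&\Z^2&\norma{\mu}_\infty\\[1mm]
S^{2n-1}&\SO(2n)&\T^n&\Z^n&\norma{\mu}_1
\end{array}
$$
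The torus acts by left multiplication on the coordinates of $\C^{n+1}$, $\C^n\times\R$, $\Ha^2$ and $\C^n$ respectively, fixing the factor $\R$.

We give $M$ a $G$-invariant metric, which is unique up to scale.
Let $\Delta$ be its non-negative Laplace--Beltrami operator, with distinct eigenvalues $0=\lambda_0<\lambda_1<\cdots$.
For a finite subgroup $\Gamma\subset T$ and a character $\chi:\Gamma\to\C^\times$, the \emph{twisted Laplace operator} $\Delta_{\Gamma,\chi}$ is the restriction of $\Delta$ to the functions satisfying $f(\gamma y)=\chi(\gamma)f(y)$ for all $\gamma\in\Gamma$ and $y\in M$.
(In \cite{La16}, $\Delta$ is written as minus the Casimir element.)
We set
$$
F_{\Gamma,\chi}(z)=\sum_{k\geq0}\mult_{\Delta_{\Gamma,\chi}}(\lambda_k)\,z^k,
$$
which does not depend on the scale of the metric.
Finally,
$$
\mathcal L_{\Gamma,\chi}=\{\mu\in P:\gamma^\mu=\chi(\gamma)\ \ \forall\,\gamma\in\Gamma\},
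\qquad
\vartheta_{\mathcal L}(z)=\sum_{\mu\in\mathcal L}z^{\norma{\mu}}\quad(\mathcal L\subset P).
$$

\subsection{Spheres and Hopf maps}\label{subsec:classical}
Let $S$ be the unit sphere in $\C^n\times\R^m$, where $m\in\{0,1\}$, and let $d=2n+m-1$ be its dimension.
The coordinates are $w_1,\dots,w_n,x$.
When $m=0$, the variable $x$ and its exponent are to be omitted from all formulas.

The Euclidean Laplacian $D=4\sum_j\partial_{w_j}\partial_{\bar w_j}+\partial_x^2$ equals $\partial_\rho^2+d\rho^{-1}\partial_\rho-\rho^{-2}\Delta$ in polar coordinates.
Hence a homogeneous polynomial $p$ of degree $k$ satisfies
\begin{equation}\label{eq:polar}
\Delta p=\nu_k\,p-Dp\quad\text{on }S,\qquad\text{where }\nu_k=k(k+d-1).
\end{equation}
The numbers $\nu_k$ are pairwise distinct.

For a suitable scale of the metrics, the projective spaces are related to spheres as follows (see \cite[Ch.~III]{BGM} and \cite[Ch.~3]{Be78}).
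\begin{enumerate}
\item[(H1)] The map $S^{2n+1}\to P^n(\C)$ is a Riemannian submersion with geodesic fibers. Thus pull-back identifies the functions on $P^n(\C)$ with the functions on $S^{2n+1}$ invariant under the scalars $\T$, and it commutes with the Laplacians.
\item[(H2)] The map $[q_1:q_2]\mapsto(2q_1\bar q_2,\,|q_1|^2-|q_2|^2)$, where $|q_1|^2+|q_2|^2=1$, is an isometry from $P^1(\Ha)$ onto the unit sphere $S^4\subset\Ha\times\R$.
\end{enumerate}

\section{Description of spectra}
We introduce the monomial basis in \S\ref{subsec:monomials}, turn it into a basis of eigenfunctions in \S\ref{subsec:eigen}, and count its elements in \S\ref{subsec:generating}.

\subsection{Reduced monomials}\label{subsec:monomials}

\begin{definition}
A monomial in $w_1,\bar w_1,\dots,w_n,\bar w_n,x$ is \emph{reduced} if it is not divisible by $w_n\bar w_n$.
A function $f$ on $S$ has \emph{weight} $\mu\in\Z^n$ if $f(ty)=t^\mu f(y)$ for all $t\in\T^n$ and $y\in S$.
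\end{definition}

For $\mu=(a_1,\dots,a_n)\in\Z^n$, write $w^{[\mu]}=\prod_{a_j>0}w_j^{a_j}\prod_{a_j<0}\bar w_j^{\,|a_j|}$.
By pairing the factors $w_j$ with the factors $\bar w_j$, we write each reduced monomial uniquely as
\begin{equation}\label{eq:list}
p=w^{[\mu]}\,|w_1|^{2c_1}\cdots|w_{n-1}|^{2c_{n-1}}\,x^e,
\qquad \mu\in\Z^n,\quad c_j,e\in\Z_{\geq0}.
\end{equation}
Conversely, every such $p$ is reduced.
It has weight $\mu$ and degree $\norma{\mu}_1+2\sum_jc_j+e$.

\begin{lemma}\label{lem:basis}
The reduced monomials form a basis of the space $\mathcal P$ of polynomial functions on $S$.
\end{lemma}

\begin{proof}
They span, because $w_n\bar w_n=1-\sum_{j<n}w_j\bar w_j-x^2$ on $S$.

Suppose that a linear combination of them vanishes on $S$.
Functions of distinct weights are independent, so we may assume that all its terms have the same weight $\mu$.
The combination is then $w^{[\mu]}\,Q(|w_1|^2,\dots,|w_{n-1}|^2,x)$ for a polynomial $Q$.
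Evaluating at the points of $S$ with $w_1\cdots w_n\neq0$, we see that $Q(r_1,\dots,r_{n-1},x)$ vanishes on the non-empty open set where all $r_j>0$ and $\sum_jr_j+x^2<1$.
Hence $Q=0$.
\end{proof}

\subsection{Eigenfunctions}\label{subsec:eigen}
To a reduced monomial $p$ of degree $k$ we attach the function
$$
\widetilde p=\prod_{j=0}^{k-1}\frac{\Delta-\nu_j}{\nu_k-\nu_j}\;p.
$$
It has the same weight as $p$, since $\Delta$ commutes with $\T^n$.

\begin{proposition}\label{prop:eigen}
The eigenvalues of $\Delta$ on $S$ are the numbers $\nu_k$, $k\geq0$.
The functions $\widetilde p$, with $p$ reduced of degree $k$, form a basis of the $\nu_k$-eigenspace.
\end{proposition}

\begin{proof}
Let $V_k$ be the span of the reduced monomials of degree at most $k$, with $V_{-1}=0$.
If $p$ is reduced, then $Dp$ is a combination of proper divisors of $p$, and these are reduced.
So \eqref{eq:polar} gives
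$$
(\Delta-\nu_k)V_k\subset V_{k-1}.
$$
Let $p$ be reduced of degree $k$.
The operator $\prod_{j\leq k}(\Delta-\nu_j)$ kills $V_k$, so $\Delta\widetilde p=\nu_k\widetilde p$.
Also, $\Delta$ acts as $\nu_k$ on $V_k/V_{k-1}$, so $\widetilde p-p\in V_{k-1}$.
By Lemma~\ref{lem:basis}, the functions $\widetilde p$ therefore form a basis of $\mathcal P$.

There are no further eigenfunctions.
Indeed, an eigenfunction orthogonal to the finitely many $\widetilde p$ that share its eigenvalue is orthogonal to every $\widetilde p$, because $\Delta$ is symmetric.
It is then zero, since $\mathcal P$ is dense in $L^2(S)$ by the Stone--Weierstrass theorem.
\end{proof}

\subsection{Generating functions}\label{subsec:generating}

\begin{corollary}\label{cor:count}
Let a group $H$ act on $S$ through a homomorphism $\iota:H\to\T^n$, and let $\psi$ be a character of $H$.
Let $d_k$ be the dimension of the space of $f$ with $\Delta f=\nu_kf$ and $f(hy)=\psi(h)f(y)$ for all $h\in H$, $y\in S$.
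Put $\mathcal L=\{\mu\in\Z^n:\iota(h)^\mu=\psi(h)\ \forall\,h\in H\}$.
Then
\begin{equation}\label{eq:count}
\sum_{k\geq0}d_k\,z^k=\frac{1}{(1-z^2)^{n-1}(1-z)^m}\;\sum_{\mu\in\mathcal L}z^{\norma{\mu}_1}.
\end{equation}
\end{corollary}

\begin{proof}
The group $H$ acts diagonally in the basis of Proposition~\ref{prop:eigen}.
So $d_k$ is the number of reduced monomials of degree $k$ with weight in $\mathcal L$.
Now sum $z^{\norma{\mu}_1+2\sum_jc_j+e}$ over the list \eqref{eq:list}, with $\mu\in\mathcal L$.
\end{proof}

\begin{theorem}[Lauret]\label{thm:main}
Let $M$ be $P^n(\C)$, $S^{2n}$, $P^1(\Ha)$ or $S^{2n-1}$.
Then \eqref{eq:main} holds for every finite subgroup $\Gamma$ of $T$ and every character $\chi$ of $\Gamma$.
\end{theorem}

\begin{proof}
For $M=S^{2n-1}$ and $M=S^{2n}$, this is \eqref{eq:count} with $(H,\psi)=(\Gamma,\chi)$ and $m=0$ or $m=1$ respectively.

For $M=P^n(\C)$, use (H1) and take $S=S^{2n+1}\subset\C^{n+1}$, $H=\Gamma\times\T$, $\iota(\gamma,u)=u\gamma$ and $\psi(\gamma,u)=\chi(\gamma)$.
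The condition imposed by the factor $\T$ is $\mu\in A_n$, so $\mathcal L=\mathcal L_{\Gamma,\chi}$ and \eqref{eq:count} becomes
$$
\sum_{k\geq0}d_k\,z^k=\frac{\vartheta_{\mathcal L_{\Gamma,\chi}}(z^2)}{(1-z^2)^n}.
$$
For trivial $\Gamma$, this shows that $d_k>0$ exactly when $k$ is even, so $\lambda_k=\nu_{2k}$.
For any $\Gamma$, the left-hand side is therefore $F_{\Gamma,\chi}(z^2)$, as required.

For $M=P^1(\Ha)$, use (H2) and write $2q_1\bar q_2=w_1+w_2\mj$ with $w_1,w_2\in\C$.
An element $(t_1,t_2)\in T$ fixes the real coordinate and sends this quaternion to
$$
t_1(w_1+w_2\mj)\bar t_2=t_1\bar t_2\,w_1+t_1t_2\,w_2\mj.
$$
So $T$ acts on $S^4$ through $\iota(t)=(t_1\bar t_2,\,t_1t_2)$, and $\iota(t)^b=t^{\varphi(b)}$ with $\varphi(b_1,b_2)=(b_1+b_2,\,b_2-b_1)$.
The map $\varphi$ is a bijection $\Z^2\to D_2$ with $\norma{\varphi(b)}_\infty=\norma{b}_1$.
For $(H,\psi)=(\Gamma,\chi)$ it carries $\mathcal L$ onto $D_2\cap\mathcal L_{\Gamma,\chi}$, and \eqref{eq:count} with $n=2$, $m=1$ is the assertion.
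\end{proof}

\begin{remark}\label{rem:weights}
The finiteness of $\Gamma$ was never used.
Taking $\Gamma=T$ and $\chi(t)=t^\mu$ for $\mu\in P$, the set $\mathcal L_{\Gamma,\chi}$ is the single point $\mu$.
The coefficients of \eqref{eq:main} are then the multiplicities of the weight $\mu$ in the eigenspaces of $M$, which recovers the four formulas of \cite[Prop.~3.2]{La16}.
\end{remark}

\section{Isospectrality}
We finish with the criterion for two twisted operators on quotients of the same space $M$ to have the same spectrum.

\begin{theorem}[Lauret]\label{thm:characterization}
Let $M$ be as in Theorem~\ref{thm:main}, and let $\chi$ and $\chi'$ be characters of finite subgroups $\Gamma$ and $\Gamma'$ of $T$.
For $M\neq P^1(\Ha)$, the operators $\Delta_{\Gamma,\chi}$ and $\Delta_{\Gamma',\chi'}$ are isospectral if and only if $\mathcal L_{\Gamma,\chi}$ and $\mathcal L_{\Gamma',\chi'}$ have equally many points of each one-norm.
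For $M=P^1(\Ha)$, they are isospectral if and only if $D_2\cap\mathcal L_{\Gamma,\chi}$ and $D_2\cap\mathcal L_{\Gamma',\chi'}$ have equally many points of each maximum norm.
\end{theorem}

\begin{proof}
Isospectrality means $F_{\Gamma,\chi}=F_{\Gamma',\chi'}$.
In \eqref{eq:main}, the factor in front of $\vartheta$ is an invertible power series depending only on $M$, so it can be cancelled.
\end{proof}

\end{document}
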